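\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gQ}{\mathfrak{Q}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
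\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\rk}{rk}

\title[The eigenvariety at almost all CM points of weight one]{On the Hilbert eigenvariety at almost all CM points of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$-adic regulators of almost all twists of an Artin representation, counted along a suitable exhaustion, satisfy no algebraic relation of a given degree. Over every totally real field, the eigenvariety is therefore \'etale over the weight space at almost all regular CM points of weight one. The proof uses auxiliary primes and no transcendence theory.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Bella\"iche and Dimitrov \cite{BD}, the eigencurve is smooth at each $p$-regular cusp form of weight one. Their proof rests on the Baker--Brumer theorem, which is enough because the adjoint representation accounts for a single unit. Over a totally real field of degree $d$ it accounts for $d$ units, and one has to show that a $d\times d$ determinant of $p$-adic logarithms is non-zero. In general this is known only under the $p$-adic Schanuel conjecture. Our purpose is to prove unconditionally that such algebraic independence statements hold for almost all members of a family of twists, and to draw the geometric consequences.

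Here is the setting. We fix an odd prime $p$ and an embedding $\bar\Q\hookrightarrow\bar\Q_p$. We write $G_L$ for the absolute Galois group of a field $L$, and $G_v$ for a decomposition group at a place $v$. Let $F$ be a number field, and let $K$ be either $F$ or a quadratic extension of $F$. Denote by $\cX$ the group of finite order characters of $G_K$ which are trivial on $G_v$ for all $v\mid p\infty$. For $\nu\in\cX$ put
$$\nu^-=\nu \ \text{ if } K=F, \qquad \nu^-=\nu/\nu^\sigma \ \text{ if } \Gal(K/F)=\{1,\sigma\}.$$
An {\it exhaustion} is an increasing sequence of finite subgroups $\cX_j$ whose union is $\cX$. Given an exhaustion, a property holds for {\it almost all} $\nu$ if the proportion of elements of $\cX_j$ having it tends to $1$.

Suppose that $F$ is totally real, and let $f$ be a cuspidal Hilbert newform of parallel weight one, with Artin representation $\rho$. It is {\it regular} at $p$ if for each $v\mid p$ one can write $\rho_{|G_v}=\psi'_v\oplus\psi''_v$ with $\psi''_v$ unramified and $\psi'_v\neq\psi''_v$. A choice of such decompositions is a {\it $p$-stabilization} of $f$. It gives a point on the eigenvariety $\cE$ of \cite{AIP} whose tame level is that of $f$. We denote the weight map by $\kappa:\cE\to\cW$.

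If $K$ is a CM field and $\rho=\Ind_K^F\xi$, we let $f_\nu$ be the form attached to $\Ind_K^F(\xi\nu)$. It has the same local components as $f$ above $p$.

\begin{thm}\label{main-thm}
Let $K$ be a CM quadratic extension of a totally real field $F$. There is an exhaustion of $\cX$ with the following property. For every newform $f$ of parallel weight one which has CM by $K$ and is regular at $p$, and for almost all $\nu$, the map $\kappa$ is \'etale at every $p$-stabilization of $f_\nu$. In particular the eigenvariety is smooth at these points, and each of them lies on a single irreducible component.
\end{thm}

The closest earlier result is that of Betina, Deo and Fit\'e \cite{BDF}, which follows work of Betina \cite{Be} and Deo \cite{Deo}. They prove smoothness at regular CM points under the $p$-adic Schanuel conjecture, and \'etaleness if moreover $F/\Q$ is Galois. Theorem~\ref{main-thm} assumes no conjecture, not even Leopoldt's for $F$, and puts no condition on $F$ or on the splitting of $p$ in $K$.

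\medskip

Theorem~\ref{main-thm} comes from a statement about arbitrary Artin representations. Let $E$ be a finite extension of $\Q_p$, and let $V$ be a non-trivial absolutely irreducible Artin representation of $G_K$ over $E$. Consider the $V$-parts of the $p$-units and of the local multiplicative groups,
$$U(V)=\Hom_{G_K}(V,\bar\Z[1/p]^\times\otimes E),\qquad L(V)=\bigoplus_{v\mid p}\rH^1(K_v,V^\vee(1)).$$
The first has dimension $r=\sum_{v\mid p\infty}\dim V^{G_v}$. Let $W(V)$ be its image in the second. The Pl\"ucker coordinates of $W(V)$ are determinants of $p$-adic logarithms and valuations of algebraic numbers.

For $\nu\in\cX$ put $V_\nu=V\otimes\nu^-$. Since $V_\nu$ and $V$ have the same restriction to $G_v$ for $v\mid p\infty$, all the spaces $W(V_\nu)$ lie in $L(V)\otimes_E\bar\Q_p$.

\begin{defn}
A subspace $W\subset L(V)\otimes_E\bar\Q_p$ is {\it $(E,D)$-generic} if it has dimension $r$, and if every form of degree $D$ over $E$ in the Pl\"ucker coordinates which vanishes at $W$ vanishes on the whole Grassmannian $\Gr(r,L(V))$.
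\end{defn}

The condition becomes stronger when $E$ or $D$ increases.

\begin{thm}\label{generic}
For any $F$ and $K$ as above there is an exhaustion of $\cX$ such that, for all $E$, $V$ and $D\geq1$, the space $W(V_\nu)$ is $(E,D)$-generic for almost all $\nu$.
\end{thm}

Already the equality $\dim W(V_\nu)=r$ is the $V_\nu$-part of Leopoldt's conjecture. The case $D=1$ says that $W(V_\nu)$ is transverse to all subspaces defined over $E$ at once. Conditions of higher degree also occur in the geometry of eigenvarieties: the description of irregular points by Betina, Maksoud and Pozzi \cite{BMP} requires a discriminant not to vanish. By comparison, the theorems of Waldschmidt \cite{Wa} and Roy \cite{Roy} apply to every single representation, but give for a square matrix of logarithms only half of the expected rank.

Twisting does not change the adjoint of a form with exotic projective image ($A_4$, $S_4$ or $A_5$). For such forms we obtain a statement about base change.

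\begin{cor}\label{exotic}
Let $F$ be totally real. There is a tower of totally real abelian extensions $F_j/F$ of unbounded degree with the following property. Let $f$ be an exotic newform of parallel weight one over $F$, regular at $p$, with a chosen $p$-stabilization. Then the tangent space to the fiber of $\kappa$ at its base change to $F_j$ has dimension $o([F_j:F])$.
\end{cor}

These results are statistical and fall short of the conjectures. They say nothing about an individual form. Moreover the exhaustion is constructed in the course of the proof, and we do not prove that the characters may be ordered by conductor.

\medskip

The proof of Theorem~\ref{generic} runs as follows. We twist by characters of $p$-power order ramified at a set $Q$ of primes of norm $1$ modulo $p^n$. When $n$ tends to infinity, the spaces $W(V_\nu)$ patch into a family over a power series ring. As one approaches the origin along a line, this family tends to a space of $pQ$-units cut out by local norm conditions at $Q$. In \S\ref{chebotarev} we choose $Q$ so that these limits, for varying lines, are Zariski dense in the Grassmannian. The residue symbols between conjugates of one auxiliary prime, which are spins in the sense of \cite{FIMR}, cannot be prescribed by the Chebotarev theorem. We avoid them by adding one prime linked to all the others, after which they affect only terms of second order. The patching is carried out in \S\ref{patching}. The passage from units to tangent spaces is in \S\ref{deforms}, and the geometric statements are deduced in \S\ref{main}.

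Several ingredients are borrowed. Patching is due to Taylor and Wiles \cite{TW}; we use it for complexes as in \cite{CG}, and with an ultrafilter as in \cite{Sch}. Auxiliary ramification was used to propagate Leopoldt's conjecture by Miki \cite{Mi}, and to control Selmer groups of twists by Mazur and Rubin \cite{MR}. Tame characters of $p$-power order serve as deformation variables for $L$-values in the work of Kriz and Nordentoft \cite{KN}.

\section{Tangent spaces and units}\label{deforms}

\subsection{Reminder on $S$-units}\label{units}

Let $V$ be as in \S\ref{intro}, factoring through $\Gal(H/K)$. Let $S$ be a finite set of finite places containing those above $p$ and those ramified in $H$. Write $H_S^\times$ for the product of the multiplicative groups of the completions of $H$ above $S$, and $\widehat H_S^\times$ for its pro-$p$ completion. Kummer theory and inflation-restriction give
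\begin{align*}
U_S(V)&:=\rH^1(G_{K,S},V^\vee(1))=\Hom_{G_K}(V,\cO_{H,S}^\times\otimes E),\\
L_S(V)&:=\bigoplus_{v\in S}\rH^1(K_v,V^\vee(1))=\Hom_{G_K}(V,\widehat H_S^\times\otimes_{\Z_p}E).
\end{align*}
We write $L_S(V)=L(V)\oplus L'(V)$, where $L'(V)$ is the contribution of the places prime to $p$. The map $U_S(V)\to L'(V)$ records the valuations at these places, so its kernel is $U(V)$. By the Dirichlet--Herbrand unit theorem,
\begin{equation}\label{dims}
\dim U(V)=r,\qquad \dim U_S(V)=r+\dim L'(V).
\end{equation}
The local units give a subspace $L_f(V)\subset L(V)$ of codimension $\sum_{v\mid p}\dim V^{G_v}$. All these spaces make sense for reducible $V$ too, and are compatible with induction.

\subsection{A vanishing criterion}\label{criterion}

Put $d=[F:\Q]$. Let $A$ be an Artin representation of $G_F$. Suppose given, for each $v\mid p$, a $G_v$-stable line $\gn_v\subset A$ on which $G_v$ acts non-trivially. Define
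$$t(A)=\left\{x\in\rH^1(F,A)\ :\ x_v\in\rH^1(F_v,\gn_v)+\rH^1_{\mathrm{ur}}(F_v,A)\text{ for all }v\mid p\right\}.$$
The sum is direct, and we denote by $y_v$ the component of $x_v$ in $\rH^1(F_v,\gn_v)$.

Let $V$ be a quotient of $A$ into which every $\gn_v$ injects. The maps $V^\vee\to\gn_v^\vee$ are split surjections of $G_v$-modules. Since $\gn_v$ is non-trivial, they induce a surjection
\begin{equation}\label{L0}
L_f(V)\longrightarrow\bigoplus_{v\mid p}\rH^1(F_v,\gn_v^\vee(1))
\end{equation}
onto a space of dimension $d$. Let $L_0$ be its kernel.

\begin{lemma}\label{vanishing}
One always has $\dim t(A)\leq d$. If $W(V)+L_0=L(V)$, then $t(A)=0$.
\end{lemma}

\begin{proof}
Let $x\in t(A)$. Its restriction to the splitting field of $A$ is a homomorphism to a $p$-adic vector space, so it is unramified outside $p$. If all $y_v$ vanish it is unramified everywhere, hence zero, and then $x=0$. Thus $x\mapsto(y_v)$ is injective, which gives the first claim.

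Under the stated hypothesis, any element $(z_v)$ of the target of (\ref{L0}) is the image of some $u\in U(V)\subset U(A)$ whose localization lies in $L_f(V)$. The class $u$ is locally trivial outside $p$, and local units are orthogonal to unramified classes. Global reciprocity therefore gives
$$0=\sum_{v\mid p}\langle x_v,u_v\rangle=\sum_{v\mid p}\langle y_v,z_v\rangle .$$
By local duality all $y_v$ vanish.
\end{proof}

\section{Applications of the Chebotarev theorem}\label{chebotarev}

Call $V$ {\it admissible} if it is non-trivial and $\Ind_K^FV$ is absolutely irreducible. Let $\cV$ be a finite set of admissible Artin representations of $G_K$ over $E$.

Choose a finite Galois extension $H/F$ containing $K$ and splitting all $V\in\cV$. Put $G=\Gal(H/F)$ and $G'=\Gal(H/K)$. Let $\epsilon:G\to\{\pm1\}$ be the character with kernel $G'$, extended linearly to group rings. The element $\bN=\sum_{g\in G'}g$ is central in $\Z[G]$. Let $w$ be the number of $p$-power roots of unity in $H$, and put $w'=w|G'|$.

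Let $S$ be a finite set of finite places of $F$, containing those above $p$ and those ramified in $H$, such that $\cO_{K,S}$ and $\cO_{H,S}$ are principal. Modules over group rings are written additively.

\subsection{Rank one perturbations}

Let $\cC$ be the group of homomorphisms $\cO_{H,S}^\times\to w\Z$ which vanish on $\cO_{K,S}^\times$. Let $\cB\subset H_S^\times$ be the group of $w$-th powers of elements whose norm to $K$ is $1$. For $c\in\cC$ and $u\in\cO_{H,S}^\times$ put
$$[c](u)=\sum_{g\in G}c(g^{-1}u)\,g\in\Z[G].$$
For $b\in\cB$ the map $u\mapsto[c](u)\,b$ is $G$-equivariant, so it induces a linear map $\phi_{c,b}:U_S(V)\to L_S(V)$.

\begin{lemma}\label{span}
There are pairs $(c_i,b_i)\in\cC\times\cB$, $1\leq i\leq s$, with $s\geq 1$, such that the $\phi_{c_i,b_i}$ span $\Hom_E(U_S(V),L_S(V))$ for every $V\in\cV$.
\end{lemma}

\begin{proof}
Let $X$ be the quotient of $\cO_{H,S}^\times\otimes E$ by its $G'$-invariants, and let $Y$ be the kernel of $\bN$ on $\widehat H_S^\times\otimes E$. Then $\cC$ spans the dual of $X$. The group $\cB$ spans $Y$, since it contains $(g\beta/\beta)^w$ for all $g\in G'$ and $\beta\in H_S^\times$. The map $u\mapsto[c](u)b$ is the sum of the $G$-conjugates of the rank one map $c\otimes b$. These maps therefore span $\Hom_G(X,Y)$.

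The representation $I=\Ind_{G'}^GV$ has no $G'$-invariants, so $U_S(V)=\Hom_G(I,X)$ and $L_S(V)=\Hom_G(I,Y)$. As $I$ is absolutely irreducible, every linear map between these two spaces comes from $\Hom_G(X,Y)$.
\end{proof}

We fix such pairs, and put $c_0=0$ and $b_0=1$.

\subsection{Auxiliary primes}

Let $n\geq1$.

\begin{lemma}\label{oneprime}
Let $\Sigma$ be a finite set of finite places of $H$ containing those above $S$. Let $\gamma:\cO_{H,\Sigma}^\times\to\Z/p^n$ be $w$ times a homomorphism. Let $a\in H_\Sigma^\times$ be the $w$-th power of an element whose Artin symbol fixes $\mu_{p^n}$. Then there are infinitely many primes $\gQ\notin\Sigma$, totally split over $F$, such that:
\begin{itemize}
\item[(i)] $\gamma$ is induced by a surjection $\ind:(\cO_H/\gQ)^\times\to\Z/p^n$;
\item[(ii)] $\gQ\cO_{H,\Sigma}$ has a generator $\pi$ such that $\pi/a$ is the $p^n$-th power of a unit at every place of $\Sigma$.
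\end{itemize}
\end{lemma}

\begin{proof}
Put $H_n=H(\mu_{p^n})$, and let $M'$ be obtained from $H_n$ by adjoining the $p^n$-th roots of the $\Sigma$-units of $H$. As $p$ is odd, $\rH^1(H_n/H,\mu_{p^n})=0$, so Kummer theory gives
$$\Gal(M'/H_n)=\Hom(\cO_{H,\Sigma}^\times,\mu_{p^n}).$$
After choosing a generator of $\mu_{p^n}$ we see $\gamma$ as an element of this group. The group $\Gal(H_n/H)$ acts on it through the cyclotomic character $\chi$, and the elements $\chi(g)-1$ generate the ideal $w\Z/p^n\Z$. Hence all multiples of $w$ lie in the commutator subgroup of $\Gal(M'/H)$.

Let $M\supset H_n$ be a ray class field of $H$ with modulus supported on $\Sigma$ and the infinite places, so deep that at places of $\Sigma$ the local units congruent to $1$ are $p^n$-th powers. Since $M\cap M'$ is abelian over $H$, the group $\Gal(M\cap M'/H_n)$ is killed by $w$. So both $\gamma$ and the Artin symbol of $a^{-1}$ are trivial on $M\cap M'$, and they come from one element of $\Gal(MM'/H)$.

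This element is a Frobenius at infinitely many primes $\gQ$ which are totally split over $F$. Its restriction to $M'$ gives (i), with $\ind$ the $p^n$-th power residue symbol. Its restriction to $M$ gives (ii).
\end{proof}

Given $\gQ_i$, $\ind_i$ and $\pi_i$ as in the lemma, we extend $\ind_i$ to $H_{\gQ_i}^\times$ by $\ind_i(\pi_i)=0$. We then define a $G$-equivariant map
$$I_i:H^\times\to(\Z/p^n)[G],\qquad I_i(u)=\sum_{g\in G}\ind_i(g^{-1}u)\,g .$$

\begin{prop}\label{primes}
There are primes $\gQ_0,\dots,\gQ_s$ of $H$, lying above distinct totally split primes of $F$ outside $S$, with surjections $\ind_i$ and generators $\pi_i$ of $\gQ_i\cO_{H,S}$, such that:
\begin{itemize}
\item[(i)] $I_i=[c_i]$ on $\cO_{H,S}^\times$, and $\pi_i/b_i$ is a $p^n$-th power in $H_S^\times$, for $0\leq i\leq s$;
\item[(ii)] $I_0(\pi_i)=I_i(\pi_0)=w\bN$ for $i\geq1$;
\item[(iii)] $I_i(\pi_j)=0$ for distinct $i,j\geq1$.
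\end{itemize}
\end{prop}

\begin{proof}
We construct $\gQ_j$ by induction on $j$. Let $\Sigma$ consist of the places above $S$ and of the conjugates of $\gQ_0,\dots,\gQ_{j-1}$, so that
$$\cO_{H,\Sigma}^\times=\cO_{H,S}^\times\oplus\bigoplus_{i<j}\Z[G]\pi_i .$$
Let $\gamma$ be equal to $c_j$ on $\cO_{H,S}^\times$, to $w$ on $g\pi_0$ for $g\in G'$ (if $j\geq1$), and to $0$ on the other $g\pi_i$. Let $a$ be equal to $b_j$ above $S$. If $j\geq1$, let it be $g(\alpha)^w$ at $g\gQ_0$ for $g\in G'$, where $\alpha$ is a local unit at $\gQ_0$ with $\ind_0(\alpha)=1$, and let it be $1$ at the remaining places of $\Sigma$.

Ideles of norm $1$ to $K$, and local units at places prime to $p$, act trivially on $\mu_{p^n}$. So Lemma~\ref{oneprime} applies and provides $\gQ_j$, $\ind_j$ and $\pi_j$.
\end{proof}

Let $Q$ be the set of primes of $F$ below the $\gQ_i$. We identify $\cO_{H,S\cup Q}^\times$ with the module
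$$\cU=\cO_{H,S}^\times\oplus\Z[G]^{s+1},\qquad (u_S,a_0,\dots,a_s)\longleftrightarrow u_S+\sum_ia_i\pi_i,$$
which does not depend on $n$. We have no control over the elements
$$\theta_i=I_i(\pi_i)-\epsilon(I_i(\pi_i))\in(\Z/p^n)[G].$$

\subsection{The twisting characters}\label{characters}

The ring $\cO_{K,S}$ is principal and $\ind_j$ kills its units. Hence there is a unique idele class character $\nu_j$ of $K$, with values in $\Z/p^n$, which is trivial at the places above $S$ and $\infty$, equals $\ind_j$ on the units at the prime below $\gQ_j$, and is unramified elsewhere. Put $\eta_j=\nu_j$ if $K=F$, and $\eta_j=\nu_j-\nu_j^\sigma$ otherwise. For $t=(t_1,\dots,t_s)\in\Z_p^s$ we put $t_0=1$ and
$$\eta_t=\sum_{j=0}^st_j\eta_j .$$
For a prime $\gQ$ of $H$, let $\eta_{t,\gQ}:H_\gQ^\times\to\Z/p^n$ be the local component of the restriction of $\eta_t$ to $G_H$.

\begin{lemma}\label{symbols}
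For $u=(u_S,a_0,\dots,a_s)\in\cU$, the element $\beta_i(u)=\sum_{g\in G}\epsilon(g)\,\eta_{t,g\gQ_i}(u)\,g$ is given by
\begin{align*}
\beta_0(u)&=a_0\bigl(\theta_0-w'(t_1+\dots+t_s)\bigr)+w(a_1+\dots+a_s)\bN,\\
\beta_i(u)&=t_i[c_i](u_S)+a_i(t_i\theta_i-w')+wt_ia_0\bN\qquad(i\geq1).
\end{align*}
\end{lemma}

\begin{proof}
The restriction of $\eta_j$ to $G_H$ transforms under $G$ by $\epsilon$, so
$$\beta_i(u)=\sum_g\eta_{t,\gQ_i}(g^{-1}u)\,g .$$
On the units at $g\gQ_j$ this restriction equals $\epsilon(g)\ind_j\circ g^{-1}$. It is trivial above $S$ and $\infty$, and unramified elsewhere. The product formula applied to $\pi_i$ thus gives $\eta_{j,\gQ_i}(\pi_i)=-\epsilon(I_j(\pi_i))$. This also holds for $j=i$, because $\ind_i(\pi_i)=0$. It follows that
$$\eta_{j,\gQ_i}=\delta_{ij}\ind_i-\epsilon(I_j(\pi_i))\ord_{\gQ_i},$$
and therefore
$$\beta_i(u)=t_iI_i(u)-a_i\sum_{j=0}^st_j\,\epsilon(I_j(\pi_i)).$$
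It remains to insert the values from Proposition~\ref{primes}, noting that $\epsilon(w\bN)=w'$.
\end{proof}

\section{Patching: Proof of Theorem~\ref{generic}}\label{patching}

The bulk of this section is the proof of the following statement.

\begin{prop}\label{step}
Let $\cV$ be a finite set of admissible representations over $E$, let $D\geq1$ and let $\varepsilon>0$. There is a finite subgroup $Y\subset\cX$ such that, for all $\nu\in Y$ outside a proportion at most $\varepsilon$, the space $W(V_\nu)$ is $(E,D)$-generic for every $V\in\cV$.
\end{prop}

The notations of \S\ref{chebotarev} remain in force. Let $\cO$ be the ring of integers of $E$, with uniformizer $\varpi$, and put $R=\cO[[x_0,\dots,x_s]]$. A tuple $\zeta=(\zeta_0,\dots,\zeta_s)$ of $p$-power roots of unity is called {\it ramified} if no $\zeta_i$ equals $1$. We write $g(\zeta)$ for the value of $g\in R[1/p]$ at $x_i=\zeta_i-1$.

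\begin{lemma}\label{roots}
Given finitely many $g\in R\setminus\varpi R$ and $\varepsilon>0$, there are integers $k_0,\dots,k_s$ with the following property. All $\zeta\in\prod_i\mu_{p^{k_i}}$, outside a proportion at most $\varepsilon$, are ramified and satisfy $|g(\zeta)|>|\varpi|$ for each of the given $g$.
\end{lemma}

\begin{proof}
Choose $k$ with $(s+1)p^{-k}\leq\varepsilon$, and take $k<k_s\ll\dots\ll k_0$. Outside a proportion $\varepsilon$, each $\zeta_i$ has order greater than $p^{k_i-k}$. The valuations $v_i$ of $\zeta_i-1$ then satisfy $v_0\ll\dots\ll v_s\ll v(\varpi)$.

Among the monomials of $g$ with unit coefficient, let $x^\alpha$ be the least one for the lexicographic order which compares the exponent of $x_s$ first. If $x^{\alpha'}$ is another one, and $i$ is the largest index at which they differ, then the valuation of $x^{\alpha'}/x^\alpha$ at $\zeta$ is at least $v_i-\sum_{j<i}\alpha_jv_j>0$. Moreover $\sum_j\alpha_jv_j<v(\varpi)$. So this last sum is the valuation of $g(\zeta)$.
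\end{proof}

\subsection{The patched complex}

For each $n$ choose primes as in Proposition~\ref{primes}. Fix a non-principal ultrafilter on the set of all $n$. Limits are taken along this ultrafilter, and ``for most $n$'' means for all $n$ in one of its members. From now on $\theta_i\in\Z_p[G]$ denotes the limit of the elements of that name.

Fix $V\in\cV$, and abbreviate the spaces of \S\ref{units} to $U_S$, $L_S$, $L$, $L'$. Let $T_0\subset V^\vee$ be a stable lattice and put $T=T_0(1)$. Consider
$$R_n=R/\bigl((1+x_j)^{p^n}-1\bigr)_{j},\qquad\Psi_n=\prod_j(1+x_j)^{-\eta_j}:G_{K,S\cup Q}\to R_n^\times .$$
The complex $\mathrm{R}\Gamma(G_{K,S\cup Q},T\otimes\Psi_n)$ is perfect over $R_n$, and its formation commutes with change of coefficients \cite[Proposition~1.6.5]{FK}. As $p$ is odd, it is represented by a minimal complex
$$C_n=\bigl[R_n^{h_0}\xrightarrow{d^0_n}R_n^{h_1}\xrightarrow{d^1_n}R_n^{h_2}\bigr],\qquad h_i=\dim\rH^i(G_{K,S\cup Q},T/\varpi).$$
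Each prime above $Q$ increases $h_1$ by at most $\dim V$. With the Euler characteristic formula, this bounds the $h_i$ independently of $n$, so they are constant for most $n$.

Let $B$ be a bounded complex of finite free $\cO$-modules representing the sum of the $\mathrm{R}\Gamma(K_v,T)$ for $v$ above $S$. Since $\Psi_n$ is trivial at these places, localization is given by a chain map $\varphi_n:C_n\to B\otimes_\cO R_n$. Fix a linear map $B^1\otimes E\to L\oplus L'$ sending each cocycle to its class, and let $(\lambda_n,\lambda'_n)$ be its composition with $\varphi^1_n$. Put $\delta_n=(d_n^1,\lambda'_n)$.

We lift the matrices of $d_n^i$ and $\varphi_n^i$ to the compact ring $R$ and pass to the limit. This gives a complex $C$ of free $R$-modules with differentials $d^0,d^1$, a chain map $\varphi:C\to B\otimes R$, and matrices $\lambda$, $\lambda'$ and $\delta=(d^1,\lambda')$ over $R[1/p]$. Put $m=h_1-h_0-r$.

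\begin{lemma}\label{ranks}
Let $\zeta$ be ramified of order dividing $p^n$, and let $\nu=\prod_j\zeta_j^{\nu_j}\in\cX$. Then
$$\rk\delta_n(\zeta)=m,\qquad\lambda_n(\zeta)\bigl(\ker\delta_n(\zeta)\bigr)=W(V_\nu),\qquad\rk(\delta_n,\lambda_n)(\zeta)\leq m+r.$$
Over the fraction field of $R$ one has $\rk\delta\leq m$ and $\rk(\delta,\lambda)\leq m+r$.
\end{lemma}

\begin{proof}
The complex $C_n(\zeta)$ computes the cohomology of $V_\nu^\vee(1)$. This has no $\rH^0$, so the $1$-coboundaries form a space of dimension $h_0$. At each place above $Q$ the character $\nu^-$ is ramified and $V$ is not, so $V_\nu$ has no local invariants and every element of $U_{S\cup Q}(V_\nu)$ has valuation zero there. Hence $\ker\delta_n(\zeta)$ consists of the cocycles whose class lies in $U(V_\nu)$, a space of dimension $r$. This proves the first three assertions.

In the limit, the minors of size $m+1$ of $\delta$ and of size $m+r+1$ of $(\delta,\lambda)$ vanish at every ramified $\zeta$. By Lemma~\ref{roots} they are zero.
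\end{proof}

\subsection{Limits at the origin}

Let $\loc:U_S\to L_S$ be the localization map. Consider the rational map from affine $s$-space to $\Hom_E(U_S,L_S)$ which sends $t$ to
\begin{equation}\label{mu}
\mu_t(u)=\loc(u)+\sum_{i=1}^s t_i\,[c_i](u)\,(w'-t_i\theta_i)^{-1}\,b_i ,
\end{equation}
the inverses being taken in $E[G]$. It is defined at $t=0$, where its partial derivatives are the maps $\phi_{c_i,b_i}/w'$, whatever the $\theta_i$ may be. By Lemma~\ref{span} it is dominant.

Call $t$ {\it good} if the elements $w'-t_i\theta_i$ (for $i\geq1$) and $\theta_0-w'(t_1+\dots+t_s)$ are invertible in $E[G]$, if $\mu_t$ is injective, and if its projection to $L'$ is surjective. By (\ref{dims}) and dominance, the good $t$ form a non-empty Zariski open set. For such $t$ the space
$$W_t=\mu_t(U_S)\cap L$$
has dimension $r$. Every $r$-dimensional subspace of $L$ arises in this way from some element of $\Hom_E(U_S,L_S)$. Therefore
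\begin{equation}\label{dominant}
\text{the map } t\mapsto W_t\in\Gr(r,L)\text{ is dominant.}
\end{equation}

For $t\in\Z_p^s$, a superscript $t$ will denote the specialization along $R\to E[[\tau]]$, $x_j\mapsto t_j\tau$, where $t_0=1$.

\begin{prop}\label{limit}
Let $t\in\Z_p^s$ be good. Then $\rk\delta^t=m$ and $\rk(\delta^t,\lambda^t)=m+r$. The $E((\tau))$-point of $\Gr(r,L)$ defined by $\lambda^t(\ker\delta^t)$ specializes to $W_t$ at $\tau=0$.
\end{prop}

\begin{proof}
{\it First step: cocycles at the origin give units.}
Let $z\in\cO^{h_1}$ be killed by $d^1(0)$, and let $e\geq1$. For most $n$, the vector $z$ is a cocycle of $C_n(0)$ modulo $p^e$, and defines a class
$$[z]_{n,e}\in\rH^1(G_{K,S\cup Q},T/p^e).$$
Since $\cO_{H,S\cup Q}$ is principal, Kummer theory identifies its restriction to $H$ with an element of the finite group $(T_0\otimes\cU/p^e)^{G'}$, which is independent of $n$. Taking the limit in $n$, then in $e$, and inverting $p$, we obtain a linear map
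$$\iota:\ker d^1(0)\otimes E\longrightarrow\Hom_{G'}(V,\cU\otimes E)=U_S\oplus\Hom_{G'}(V,E[G])^{s+1}.$$
The kernel of restriction to $H$ is killed by $|G'|$. So if the restrictions of the $[z]_{n,e}$ have limit zero, then $|G'|z$ lies in the image of $d^0(0)$ modulo every $p^e$, hence in that image. It follows that
\begin{equation}\label{keriota}
\dim\ker\iota\leq h_0 .
\end{equation}

For most $n$, the class of the cocycle $\varphi^1(0)z$ of $B$ reduces modulo $p^e$ to the localization of $[z]_{n,e}$. Write $\iota(z)=(u_S,a_0,\dots,a_s)$. Since $\pi_i$ tends to $b_i$ in $\widehat H_S^\times$, we get
\begin{equation}\label{locz}
(\lambda,\lambda')(0)\,z=\loc(u_S)+\sum_{i=1}^sa_ib_i .
\end{equation}

\smallskip
{\it Second step: cocycles which deform are local norms.}
Let $Z\subset E^{h_1}$ be the reduction modulo $\tau$ of $\ker\delta^t\subset E[[\tau]]^{h_1}$. This kernel is saturated, so Lemma~\ref{ranks} gives
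\begin{equation}\label{dimZ}
\dim Z=h_1-\rk\delta^t\geq h_0+r .
\end{equation}
Let $z\in Z$. There is a $z'$ such that $z+\tau z'$ is killed by $(d^1)^t$ modulo $\tau^2$, and after scaling we may assume that $z$ and $z'$ are integral. Fix $e$. For most $n$ the specialization $R\to\cO[\tau]/(p^e,\tau^2)$ factors through $R_n$ and sends $\Psi_n$ to $1-\tau\eta_t$, and $z+\tau z'$ is a cocycle of the corresponding specialization of $C_n$. Thus $[z]_{n,e}$ lifts to this first order deformation of $T/p^e$, which means that $\eta_t\cup[z]_{n,e}=0$.

Restrict this equality to the completions of $H$ at the primes $g\gQ_i$. There the cup product is given, up to sign, by $\eta_{t,g\gQ_i}$. In the limit we find that $\iota(z)$ is killed by all the expressions of Lemma~\ref{symbols}. The terms involving $\bN$ drop out, because $\bN$ is central and kills $V$. Since $t$ is good, we conclude that
\begin{equation}\label{solve}
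a_0=0,\qquad a_i=t_i\,[c_i](u_S)\,(w'-t_i\theta_i)^{-1}\quad(i\geq1).
\end{equation}
By (\ref{locz}) and (\ref{mu}), this gives $(\lambda,\lambda')(0)z=\mu_t(u_S)$.

\smallskip
{\it Third step: counting dimensions.}
For $z\in Z$ we have $\lambda'(0)z=0$, so $z\mapsto u_S$ maps $Z$ to the $r$-dimensional space $\mu_t^{-1}(L)$. By (\ref{solve}) and (\ref{keriota}), the kernel of this map has dimension at most $h_0$. Hence (\ref{dimZ}) is an equality and the map is onto. In other words, $\rk\delta^t=m$ and $\lambda(0)Z=W_t$.

The module $\lambda^t(\ker\delta^t)\subset L[[\tau]]$ has rank at most $r$ by Lemma~\ref{ranks}, and its image in $L$ is $W_t$, of dimension $r$. The remaining assertions follow.
\end{proof}

\subsection{Return to characters of finite order}

\begin{proof}[Proof of Proposition~\ref{step}]
By Lemma~\ref{ranks} and Proposition~\ref{limit}, the matrices $\delta$ and $(\delta,\lambda)$ have ranks $m$ and $m+r$. Fix a basis of $L$. Select $m$ rows of $\delta$, and then $m+r$ columns, so that these rows together with all rows of $\lambda$ have rank $m+r$ on the selected columns. For a set $J$ of $r$ rows of $\lambda$, let $\omega_J\in R[1/p]$ be the minor formed by the selected rows and $J$. Then $\omega=(\omega_J)_J$ is non-zero. Define $\omega_n$ in the same way from $(\delta_n,\lambda_n)$.

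We shall use the following remark twice. Let $(\delta_*,\lambda_*)$ be matrices of the same size over a field, with $\rk\delta_*\leq m$ and $\rk(\delta_*,\lambda_*)\leq m+r$. If the corresponding vector $\omega_*$ is non-zero, then $\lambda_*(\ker\delta_*)$ has dimension $r$ and Pl\"ucker vector $\omega_*$. Indeed, both inequalities are then equalities, and the selected rows cut out $\ker\delta_*$. The vectors of this kernel which are supported on the selected columns form a space of dimension $r$, whose image under $\lambda_*$ has Pl\"ucker vector $\omega_*$.

Let $\cP$ be the degree $D$ part of the homogeneous coordinate ring of $\Gr(r,L)$ over $E$. We claim that
$$\cP\longrightarrow R[1/p],\qquad P\longmapsto P(\omega)$$
is injective. Let $P\neq0$. By (\ref{dominant}), the conditions that $t$ be good and that $P(W_t)\neq0$ hold on a non-empty Zariski open set. So does the condition $\omega^t\neq0$. Choose $t\in\Z_p^s$ satisfying all three. By the remark and Proposition~\ref{limit}, the point of the Grassmannian defined by $\omega^t$ specializes to $W_t$. Hence $P(\omega^t)\neq0$, which proves the claim.

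The inverse image $\cP^\circ$ of $R$ is then a lattice in $\cP$, and the finite group $\cP^\circ/\varpi\cP^\circ$ injects into $R/\varpi R$. Apply Lemma~\ref{roots} to the series $P(\omega)$, where $P$ runs over representatives of its non-zero elements, for all $V\in\cV$ at once. We obtain a finite group $\prod_i\mu_{p^{k_i}}$ in which, outside a proportion $\varepsilon$, every $\zeta$ is ramified and satisfies
$$|P(\omega(\zeta))|>|\varpi|\qquad\text{for all }P\in\cP^\circ\setminus\varpi\cP^\circ .$$
There are finitely many such $\zeta$, the set $\cP^\circ$ is compact, and $\omega_n(\zeta)$ tends to $\omega(\zeta)$. So we can choose $n\geq\max k_i$ such that the same inequalities hold for $\omega_n(\zeta)$, for every $V\in\cV$. In particular $P(\omega_n(\zeta))\neq0$ for all non-zero $P\in\cP$.

By Lemma~\ref{ranks} and the remark, $\omega_n(\zeta)$ is the Pl\"ucker vector of $W(V_\nu)$, where $\nu=\prod_j\zeta_j^{\nu_j}$. This space is therefore $(E,D)$-generic. We take for $Y$ the image of the injective homomorphism $\zeta\mapsto\nu$.
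\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
We first bound the number of twists which are not admissible. If $K=F$, then $V_\nu$ is admissible for all $\nu$ but at most one. If $K\neq F$, then $V_\nu$ is admissible unless $V^\sigma\simeq V\otimes(\nu^-)^2$, which leaves at most $(\dim V)^2$ possibilities for $(\nu^-)^2$. The homomorphism $\nu\mapsto(\nu^-)^2$ has infinite image, by \S\ref{characters}. So in both cases the proportion of $\nu$ with $V_\nu$ not admissible is as small as we like in every sufficiently large finite subgroup of $\cX$.

The group $\cX$ is countable, and so is the set of isomorphism classes of pairs $(E,V)$. Enumerate both, and put $\cX_0=\{1\}$. Given $\cX_{j-1}$, choose a finite subgroup $Y_0$ which contains $\cX_{j-1}$ and the $j$-th element of $\cX$. Take it so large that, for each of the first $j$ pairs, $V_{\nu}$ is admissible for all $\nu\in Y_0$ outside a proportion $1/j$.

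Let $\cV$ be the set of these admissible twists, with coefficients in a field containing the first $j$ fields $E$ and the values of the elements of $Y_0$. Let $Y$ be given by Proposition~\ref{step} for $D=j$ and $\varepsilon=1/j$, and put $\cX_j=Y_0Y$. All fibers of the product map $Y_0\times Y\to\cX_j$ have the same size. Hence, for each of the first $j$ pairs, $W(V_\nu)$ is $(E,j)$-generic for all $\nu\in\cX_j$ outside a proportion $2/j$.
\end{proof}

\section{Proof of the Main Theorem and of the Corollary}\label{main}

Let $F$ be totally real of degree $d$. The eigenvariety $\cE$, with its reduced structure, is equidimensional of dimension $d+1$, and $\cW$ is smooth of the same dimension \cite{AIP}. Let $f$ be a cuspidal newform of parallel weight one, regular at $p$, with a chosen $p$-stabilization. Let $\cT$ be the completed local ring of $\cE$ at the corresponding point and $\Lambda$ that of $\cW$ at its image, both taken over $\bar\Q_p$.

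We use the following known description of $\cT$. It rests on Hida's construction \cite{Hi}; see \cite[\S\S5--6]{BD} for $F=\Q$, and \cite{Be,Deo,BDF} for general $F$. There is a deformation $\rho_\cT:G_F\to\GL_2(\cT)$ of $\rho$ such that:
\begin{itemize}
\item[(i)] for $v\mid p$, its restriction to $G_v$ has a free rank one quotient $\psi''_{v,\cT}$ lifting $\psi''_v$;
\item[(ii)] $\det\rho_\cT$ and the restrictions of the $\psi''_{v,\cT}$ to inertia take their values in the image of $\Lambda$;
\item[(iii)] $\cT$ is topologically generated over $\Lambda$ by the traces of $\rho_\cT$ and the values of the $\psi''_{v,\cT}$.
\end{itemize}
We apply \S\ref{criterion} to $\ad^0\rho$ and to the nilpotent lines $\gn_v=\Hom(\psi''_v,\psi'_v)$, which are non-trivial by regularity.

\begin{lemma}\label{fiber}
The tangent space of $\cT/\gm_\Lambda\cT$ embeds in $t(\ad^0\rho)$. If the latter is zero, then $\kappa$ is \'etale at the given point.
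\end{lemma}

\begin{proof}
By (i) and (ii), a tangent vector gives a first order deformation of $\rho$ with constant determinant, having at each $v\mid p$ an unramified quotient which lifts $\psi''_v$. Locally at $v$, its class is represented by an upper triangular cocycle of trace zero with unramified diagonal. So the class lies in $t(\ad^0\rho)$.

If the class is zero, then the traces are constant, and so are the quotient characters since $\psi'_v\neq\psi''_v$. By (iii) the tangent vector is zero. Finally, if the tangent space vanishes then $\Lambda\to\cT$ is surjective. It is then an isomorphism, because $\Lambda$ is a domain of the same dimension as $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Take the exhaustion given by Theorem~\ref{generic}. Put $\psi=\xi/\xi^\sigma$, which is non-trivial as $f$ is cuspidal, and $\rho_\nu=\Ind_K^F(\xi\nu)$. If $\varepsilon_K$ denotes the quadratic character of $K/F$, then
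$$\ad^0\rho_\nu=\varepsilon_K\oplus\Ind_K^F(\psi\nu^-).$$
The line $\varepsilon_K$ consists of semisimple endomorphisms, so each $\gn_v$ injects into the quotient $\Ind_K^F(\psi\nu^-)$. By Shapiro's lemma, \S\ref{criterion} provides a subspace $L_0\subset L(\psi\nu^-)=L(\psi)$.

This subspace depends only on the $p$-stabilization and on the restrictions of $\xi\nu$ to the decomposition groups above $p$. It is therefore independent of $\nu$, and defined over a fixed finite extension $E$ of $\Q_p$. Its codimension is $d+\sum_{v\mid p}\dim\psi^{G_v}$, where $v$ runs over places of $K$. This equals $r$, because $K$ has $d$ infinite places, all complex.

The condition $W+L_0=L(\psi)$ on $W\in\Gr(r,L(\psi))$ is thus the non-vanishing of a non-zero linear form over $E$ in the Pl\"ucker coordinates. By Theorem~\ref{generic} it holds for $W(\psi\nu^-)$ for almost all $\nu$. We also have $\psi\nu^-\neq1$ for almost all $\nu$, so that $f_\nu$ is cuspidal. Lemmas~\ref{vanishing} and~\ref{fiber} now show that $\kappa$ is \'etale. Since there are finitely many $p$-stabilizations, the theorem follows.
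\end{proof}

\begin{proof}[Proof of Corollary~\ref{exotic}]
Apply Theorem~\ref{generic} with $K=F$, and let $F_j$ be the abelian extension of $F$ with character group $\cX_j$. All places above $p$ and $\infty$ split in $F_j$. So $F_j$ is totally real, and the base change of $f$ is regular at $p$. It is cuspidal because $\rho$ is exotic. By Shapiro's lemma,
$$t\bigl(\ad^0\rho_{|G_{F_j}}\bigr)=\bigoplus_{\nu\in\cX_j}t(\ad^0\rho\otimes\nu).$$
The representation $V=\ad^0\rho$ is irreducible, and each complex conjugation fixes a line in it. Hence $L_0$ has again codimension $r$ in $L(V)$. By Theorem~\ref{generic} and Lemma~\ref{vanishing}, almost all summands vanish and the others have dimension at most $d$. We conclude by Lemma~\ref{fiber}.
\end{proof}

\end{document}
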